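\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[Stiff-Pressure Limit of Large Entropy Solutions]
{Stiff-Pressure Limit of Large Entropy Solutions of the One-Dimensional Compressible Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, as the pressure law becomes infinitely stiff, bounded entropy solutions of the one-dimensional isentropic Euler equations converge along a subsequence to a weak solution of pressureless gas dynamics with a maximal density constraint. The result is global in time. The solutions may be large, may contain shocks and vacuum, and need not have bounded variation or well-prepared data. The proof applies the div-curl lemma with two Young measures, one weighted by the mass and one by the pressure. It shows that the velocity can oscillate only if all the pressure is carried by a single state, and an intermediate value lemma rules this out. We apply this compactness framework to polytropic gases whose adiabatic exponent tends to infinity, and to singular pressure laws with a power singularity at the maximal density.
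\end{abstract}

\maketitle

\section{Introduction}

This paper treats the stiff-pressure limit, also called the hard congestion limit, for discontinuous solutions of the time-dependent Euler equations. In one space dimension the isentropic equations read
\begin{equation}\label{euler}
\begin{cases}
\partial_t\rho+\partial_x(\rho u)=0,\\
\partial_t(\rho u)+\partial_x\big(\rho u^2+p(\rho)\big)=0,
\end{cases}
\end{equation}
where $\rho\ge0$ is the density, $u$ the velocity and $p$ the pressure. The specific internal energy is
\begin{equation}\label{internal}
E(\rho)=\int_0^\rho \frac{p(s)}{s^2}\dd s .
\end{equation}
Two families of laws are commonly used to enforce the bound $\rho\le1$. The polytropic family is
\begin{equation}\label{poly}
p(\rho)=\rho^\gamma,\qquad \gamma\to\infty .
\end{equation}
The singular family is
\begin{equation}\label{sing}
p(\rho)=\varepsilon P(\rho),\qquad \varepsilon\to0,
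\end{equation}
where $P$ blows up at $\rho=1$. Its model case is $P(\rho)=(\rho/(1-\rho))^\gamma$ with $\gamma>1$ fixed.

For both families, the formal limit of \eqref{euler} is the constrained Euler system
\begin{equation}\label{constrained}
\begin{cases}
\partial_t\rho+\partial_x(\rho u)=0,\\
\partial_t(\rho u)+\partial_x(\rho u^2+\pi)=0,\\
0\le\rho\le1,\qquad \pi\ge0,\qquad (1-\rho)\pi=0 .
\end{cases}
\end{equation}
The gas moves freely where $\rho<1$ and is incompressible where $\rho=1$. The pressure $\pi$ is only a measure, since it is impulsive when congested blocks collide. The limit degenerates in two ways: the sound speed tends to zero in the free region and is unbounded in the congested one. The main danger is that the flow breaks into ever smaller blocks that bounce off each other like hard rods. Such a flow has a positive pressure at a mean density below $1$, and its term $\rho u^2$ does not pass to the limit.

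System \eqref{constrained} was introduced by Bouchut--Brenier--Cortes--Ripoll \cite{BBCR}. Its weak solutions were constructed by Berthelin \cite{Be} from sticky blocks, and recently by Perrin \cite{Pe} from a particle system. For viscous fluids, the limits \eqref{poly} and \eqref{sing} were justified by Lions--Masmoudi \cite{LM} and Perrin--Zatorska \cite{PZ}, where the viscosity controls the velocity gradient.

Much less is known without viscosity. Degond--Hua--Navoret \cite{DHN} computed the limit \eqref{sing} for the Riemann problem. In the presence of an additional fixed pressure, Bianchini--Perrin \cite{BP} justified it for $C^1$ solutions before breakdown, and Ancona--Bianchini--Perrin \cite{ABP} for small $BV$ perturbations of a single interface. Bianchini and Perrin also constructed large entropy solutions for the model case of \eqref{sing}. They noted that their compactness argument does not survive as $\varepsilon\to0$, and described the convergence problem as largely open. The compactness theory of DiPerna \cite{Di}, Lions--Perthame--Tadmor \cite{LPT}, Lions--Perthame--Souganidis \cite{LPS} and Chen--LeFloch \cite{CL} concerns a fixed pressure law. Chen--Huang--Wang \cite{CHW} extended it to the opposite endpoint $\gamma\to1$, where the limit system is still hyperbolic.

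Here we justify both limits \eqref{poly} and \eqref{sing} for arbitrary entropy solutions with bounded velocity and bounded specific internal energy. The only further assumption is that the limiting initial density leaves infinite free volume, as it does for finite mass or for periodic data of mean density below $1$. To our knowledge, these are the first such results for general large data beyond the formation of shocks. We do not treat an additional fixed pressure.

Our starting point is the argument of Chen--Huang--Wang--Xiang \cite{CHWX} for the limit $\gamma\to\infty$ of steady flows. There, weak bounds on the pressure force $p^{1/\gamma}\to1$. The div-curl lemma, applied to the mass flux and the vorticity, then says that the velocity has zero variance. In the $(t,x)$-plane every conservation law is a curl constraint, so the same pairing is available. Our density does not tend to $1$, but it does so \emph{on the states that carry the pressure}. Pairing mass with momentum therefore gives, with bars denoting weak limits,
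\[
\overline{\rho}\;\overline{\rho u^2}-\overline{\rho u}^{\,2}=(1-\overline\rho)\,\overline p .
\]
Where $\overline\rho=1$, this yields compactness as in \cite{CHWX}. Where $\overline\rho<1$, it is the equation of state of hard rods, and two further observations are needed. First, if the velocity oscillates, then the same pairing for all polynomial entropies forces the pressure to be carried by a single state. This uses the product structure of the entropy commutator found in \cite{LPT}. Second, compressed gas near free volume must pass through lower pressures on a set of comparable measure. This is an intermediate value lemma in the spirit of De Giorgi \cite{DG}, and it needs only the conservation of mass and momentum.

In \S2 we prove the compactness framework and deduce convergence for the Cauchy problem. In \S3 we apply it to \eqref{poly}, and show that the limit need not be the sticky solution. The singular laws \eqref{sing} are treated in \S4.

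\section{Compactness Framework for Stiff Pressure Laws}

Fix $A\ge1$. For each $n$, let $p_n$ be a continuous, strictly increasing pressure law on $[0,\rho_n^*]$ with $p_n(0)=0$, where $\rho_n^*$ is the density at which the internal energy \eqref{internal} equals $A$. We rescale the specific volume and the pressure by
\begin{equation}\label{rescale}
\Lambda_n:=p_n(\rho_n^*),\qquad
V:=\Lambda_n\Big(\frac1\rho-\frac1{\rho_n^*}\Big)\in[0,\infty],\qquad
p_n(\rho)=\Lambda_n\PP_n(V).
\end{equation}
Then $\PP_n$ is decreasing, $\PP_n(0)=1$, and $\int_0^\infty\PP_n\dd V=A$.

We use only polynomial entropies. Set $E_{n,0}=1$ and
\begin{equation}\label{recursion}
F_{n,j}(V)=-\int_V^\infty E_{n,j}\dd\PP_n,\qquad
E_{n,j+1}(V)=\int_V^\infty F_{n,j}(V')\dd V' .
\end{equation}
Thus $F_{n,0}=\PP_n$, and $E_{n,1}$ is the internal energy. For a polynomial $\psi(\xi)$, put
\[
a_n^\psi(u,V)=\sum_{j\ge0}\psi^{(2j)}(u)E_{n,j}(V),\qquad
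b_n^\psi(u,V)=\sum_{j\ge0}\psi^{(2j+1)}(u)\frac{F_{n,j}(V)}{\PP_n(V)},
\]
with the values $\psi(u)$ and $\psi'(u)$ at $V=\infty$, and
\begin{equation}\label{pairs}
\eta_n^\psi=\rho\,a_n^\psi,\qquad q_n^\psi=\rho u\,a_n^\psi+p_n\,b_n^\psi .
\end{equation}
The relations $\partial_u(\PP_nb_n^\psi)=-\partial_Va_n^\psi$ and $\partial_V(\PP_nb_n^\psi)=\PP_n'\partial_ua_n^\psi$ say that \eqref{pairs} is an entropy pair. The choices $\psi=1,\xi,\xi^2/2$ give mass, momentum and energy.

Let $(\rho_n,u_n)$ be defined on an open set $\Omega\subset\R^2$. We write $p_n$, $V_n$, $\eta_n^\psi$, $q_n^\psi$ also for these quantities evaluated at $(\rho_n,u_n)$, and we set
\[
m_n=\rho_nu_n,\qquad g_n=\rho_n^*-\rho_n,\qquad
\mu_n^\psi=\partial_t\eta_n^\psi+\partial_xq_n^\psi .
\]
The assumptions are as follows.

\medskip
(A.1). $|u_n|\le A$ and $0\le\rho_n\le\rho_n^*$.

\smallskip
(A.2). $(\rho_n,u_n)$ solves \eqref{euler} in distributions with the law $p_n$, and $p_n$ is bounded in $L^1_{loc}(\Omega)$.

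\smallskip
(A.3). For each polynomial $\psi$, the $\mu_n^\psi$ are measures whose total variations are locally bounded uniformly in $n$.

\smallskip
(H). $\rho_n^*\to1$, $\Lambda_n\to\infty$, and there is $\bar\gamma\in(1,\infty]$ such that
\[
\PP_n(V)\to\PP(V):=\Big(1+\frac{V}{(\bar\gamma-1)A}\Big)^{-\bar\gamma}\qquad\text{for every }V\ge0,
\]
where $\PP(V):=e^{-V/A}$ if $\bar\gamma=\infty$.

\begin{remark}
Stiffness alone does not give compactness. Take $p_n=n^2(1-1/\rho)_+$, for which $\PP_n(V)=(1-V/(2A))_+$. Consider rods of density $1$ and length $1/n$, separated by vacuum gaps of length $1/n$, with velocities alternately $1$ and $-1$. In mass coordinates each rod obeys the linear wave equation, so colliding rods exchange their velocities without loss. Hence $\rho_n\rightharpoonup\frac12$ and $\rho_nu_n\rightharpoonup0$, while $\rho_nu_n^2\rightharpoonup\frac12$.
\end{remark}

\begin{theorem}[Compactness framework]\label{main}
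Assume {\rm(A.1)--(A.3)} and {\rm(H)}. Then there are functions $0\le\rho\le1$ and $|u|\le A$ and a Radon measure $\pi\ge0$ such that, along a subsequence,
\begin{gather*}
\rho_n\rightharpoonup\rho\ \text{ weakly-$*$ in }L^\infty(\Omega),\qquad
p_n\rightharpoonup\pi\ \text{ as measures},\\
\rho_n|u_n-u|^2\to0\quad\text{and}\quad(1-\rho_n)p_n\to0\qquad\text{in }L^1_{loc}(\Omega).
\end{gather*}
\end{theorem}

We first prove four lemmas. Throughout we assume $\frac12\le\rho_n^*\le2$, so that $|m_n|\le M:=2A$. We write $Q_r=(-r,r)^2$, $Q=Q_1$, and $\Sigma=[-A,A]\times[0,\infty]$, which is compact. By \eqref{rescale},
\begin{equation}\label{gp}
\Lambda_ng_n=\rho_n\rho_n^*V_n\quad\text{where }\rho_n>0,\qquad
0\le g_np_n\le4V_n\PP_n(V_n)\le4A .
\end{equation}
For $\beta\ge0$, let $\alpha_\beta$ be the probability measure on $(-1,1)$ with density proportional to $(1-s^2)^{(\beta-1)/2}$.

\begin{lemma}[Limit of the entropies]\label{entropies}
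Assume {\rm(H)}. Put $\beta=2/(\bar\gamma-1)$, with $\beta=0$ if $\bar\gamma=\infty$, and
\[
c=c(V)=\Big(2(2+\beta)\int_V^\infty\PP\dd V'\Big)^{1/2}.
\]
Then $a_n^\psi$ and $b_n^\psi$ converge uniformly on $\Sigma$ to the continuous functions
\begin{equation}\label{kernel}
a^\psi=\int\psi(u+cs)\dd\alpha_\beta(s),\qquad
b^\psi=\frac{2+\beta}{c}\int s\,\psi(u+cs)\dd\alpha_\beta(s),
\end{equation}
where $b^\psi=\psi'(u)$ at $c=0$. If {\rm(A.1)--(A.2)} also hold, then
\begin{equation}\label{small}
g_np_n\to0,\qquad(1-\rho_n)p_n\to0,\qquad
a_n^\psi(u_n,V_n)-\psi(u_n)\to0\qquad\text{in }L^1_{loc}(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
By monotonicity, $\PP_n\to\PP$ uniformly. Since all these functions have integral $A$, they also converge in $L^1(0,\infty)$. From \eqref{recursion}, $E_{n,j}$ is nonincreasing and
\begin{equation}\label{EF}
0\le F_{n,j}/\PP_n\le E_{n,j}\le E_{n,1}^j\le A^j .
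\end{equation}
Define $E_j,F_j$ from $\PP$ in the same way. Integration by parts gives
\[
\|F_{n,j}-F_j\|_\infty\le\|E_{n,j}-E_j\|_\infty+2A^j\|\PP_n-\PP\|_\infty .
\]
Since $F_{n,j}\le A^j\PP_n$, uniform convergence of $F_{n,j}$ implies convergence in $L^1$, and hence uniform convergence of $E_{n,j+1}$. By induction, all $E_{n,j}$ and $F_{n,j}$ converge uniformly. The quotients $F_{n,j}/\PP_n$ converge uniformly on bounded intervals because $\PP>0$. For $j\ge1$ they are uniformly small for large $V$, by \eqref{EF}. So they converge uniformly on $[0,\infty]$.

The limit law satisfies $\PP=(E_1/A)^{1+\beta/2}$ and ${\rm d}E_1=-\PP\dd V$. Using $E_1$ as the variable in \eqref{recursion}, we find by induction that $E_j$ is a multiple of $E_1^j$ and that
\[
\frac{F_j}{\PP}=\frac{2+\beta}{2j+2+\beta}E_j,\qquad
E_{j+1}=\frac{2+\beta}{(2j+2+\beta)(j+1)}E_1E_j .
\]
The moments $k_j=\int s^{2j}\dd\alpha_\beta$ satisfy $k_{j+1}=\frac{2j+1}{2j+2+\beta}k_j$. Therefore
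\[
E_j=\frac{k_jc^{2j}}{(2j)!},\qquad
\frac{F_j}{\PP}=(2+\beta)\frac{k_{j+1}c^{2j}}{(2j+1)!},
\]
and \eqref{kernel} follows from Taylor's formula.

Finally, $p_n\ge\Lambda_n\PP_n(K)\to\infty$ on $\{V_n\le K\}$. By (A.2), $V_n\to\infty$ locally in measure. Since $V\PP_n(V)\le2\int_{V/2}^\infty\PP_n$, \eqref{gp} gives $g_np_n\to0$ in $L^1_{loc}$. The other two limits follow from $\rho_n^*\to1$ and $a^\psi(u,\infty)=\psi(u)$.
\end{proof}

On any rectangle, the continuity equation provides a Lipschitz function $G_n$ with
\begin{equation}\label{G}
\partial_xG_n=g_n\ge0,\qquad\partial_tG_n=m_n .
\end{equation}
The increment of $G_n(t,\cdot)$ over an interval is the free volume in that interval. The next lemma says that free volume bounds the pressure, at every scale.

\begin{lemma}[Pressure estimate]\label{gap}
Let $I=[x_1,x_2]$ and $S=[t_1,t_1+\tau]\times I$. Suppose that {\rm(A.1)} and \eqref{euler} hold in the interior of $S$, and that
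\[
G_n(t_1,x_2)-G_n(t_1,x_1)\ge3M\tau .
\]
Then $\iint_Sp_n\dd x\dd t\le12A|I|^2$.
\end{lemma}

\begin{proof}
Put $y=G_n(t_1,x_1)+M\tau$. For $t\in[t_1,t_1+\tau]$ we have $G_n(t,x_1)\le y$ and $G_n(t,x_2)\ge y+M\tau$. Choose $h\in C^1(\R)$ with $h=0$ on $(-\infty,y]$, $h=1$ on $[y+M\tau,\infty)$, and $0\le h'\le2/(M\tau)$. The Lipschitz function
\[
\varphi=h(G_n)-\frac{x-x_1}{|I|}
\]
vanishes at $x=x_1,x_2$ and satisfies $|\varphi|\le1$. Test the momentum equation with $\chi(t)\varphi$, where the cutoffs $\chi$ increase to the indicator of $(t_1,t_1+\tau)$ and $\int|\chi'|\le2$. This gives
\[
\frac1{|I|}\iint_S(\rho_nu_n^2+p_n)\le2M|I|+\iint_Sh'(G_n)\big(m_n^2+g_n\rho_nu_n^2+g_np_n\big).
\]
The last bracket equals $\rho_n^*\rho_nu_n^2+g_np_n\le8A^2$. So the right side is at most $4A|I|+8A|I|$.
\end{proof}

\begin{lemma}[Intermediate states]\label{intermediate}
Assume {\rm(H)}, {\rm(A.1)} and \eqref{euler} in $Q$. Suppose that $\rho_n$ converges weakly-$*$ to a constant $\bar\rho<1$. Then for each $K_0>0$ there is $K_1<\infty$ such that, for all large $n$,
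\[
\big|\{V_n\le K_0\}\cap Q_{1/4}\big|\le50\,\big|\{K_0\le V_n\le K_1\}\cap\overline{Q_{1/2}}\big| .
\]
\end{lemma}

\begin{proof}
Fix $K>\max\{4K_0,\,576A^2/\PP(K_0)\}$. For $z=(t,x)\in Q_{1/4}$, consider the continuous function
\[
\ell\mapsto\Lambda_n\frac{G_n(t,x+\ell)-G_n(t,x-\ell)}{2\ell},\qquad0<\ell\le\tfrac14 .
\]
The $G_n$ are uniformly Lipschitz, so at $\ell=\frac14$ the quotient converges to $1-\bar\rho>0$ uniformly in $z$. The function therefore exceeds $K$ at $\ell=\frac14$ for all $z$, once $n$ is large. For almost every $z$ with $V_n(z)\le K_0$, its limit as $\ell\to0$ is $\Lambda_ng_n(z)\le4K_0<K$.

For each such $z$ there is thus an interval $I$, centered at $x$ and of length at most $\frac12$, whose free volume at time $t$ is exactly $K|I|/\Lambda_n$. Set
\[
\tau=\frac{K|I|}{3M\Lambda_n},\qquad S_z=[t,t+\tau]\times I .
\]
Then $z\in S_z\subset\overline{Q_{1/2}}$ for large $n$. Lemma \ref{gap} applies to $S_z$, and the free volume of $I$ changes by at most $2M\tau$ during the time $\tau$. Hence
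\[
\frac1{|S_z|}\iint_{S_z}\PP_n(V_n)\le\frac{12A|I|}{\Lambda_n\tau}=\frac{72A^2}{K},\qquad
\frac1{|S_z|}\iint_{S_z}\Lambda_ng_n\le2K .
\]
For large $n$ we have $\PP_n(K_0)\ge\PP(K_0)/2$. By Chebyshev's inequality, each of the sets $\{V_n\le K_0\}$ and $\{\Lambda_ng_n>8K\}$ then occupies at most a quarter of $S_z$. On the rest of $S_z$ we have $\rho_n\ge\rho_n^*-8K/\Lambda_n\ge\frac12$ for large $n$, so \eqref{gp} gives
\[
K_0<V_n\le32K=:K_1 .
\]

For fixed $n$, all the rectangles $S_z$ have the same shape, and they become squares after a rescaling of time. By Vitali's covering lemma, there is a disjoint subfamily whose fivefold dilates cover almost all of $\{V_n\le K_0\}\cap Q_{1/4}$. At least half of each rectangle lies in $\{K_0\le V_n\le K_1\}$, and the claim follows.
\end{proof}

Our fluxes are bounded only in $L^1$, so the div-curl lemma of Murat \cite{Mu} and Tartar \cite{Ta} does not apply as usually stated. The following version suffices.

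\begin{lemma}[Div-curl lemma]\label{divcurl}
For $i=1,2$, let $\eta_n^i,q_n^i\in L^\infty(Q)$ converge in distributions to constants $\eta^i,q^i$. Suppose that
\begin{itemize}
\item[(i)] $\eta_n^i$ is bounded in $L^\infty(Q)$;
\item[(ii)] $|q_n^i|\le h_n$, where $h_n\in L^\infty(Q)$ converges in distributions to a constant;
\item[(iii)] $\mu_n^i=\partial_t\eta_n^i+\partial_xq_n^i$ is a measure with $|\mu_n^i|(Q)\to0$.
\end{itemize}
Then $\eta_n^1q_n^2-\eta_n^2q_n^1\to\eta^1q^2-\eta^2q^1$ in distributions.
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty(Q_r)$ with $r<1$. After mollifying at a sufficiently small scale depending on $n$, we may assume that all the functions are smooth near $\overline{Q_r}$. After subtracting constants from the second pair, we may assume $\eta^2=q^2=0$. Choose $0\le\zeta\in C_c^\infty(-r,r)$ with integral $1$, and set
\[
\Phi_n(t,x)=\int\zeta(y)\Big(\int_y^x\eta_n^2(t,x')\dd x'-\int_0^tq_n^2(t',y)\dd t'\Big)\dd y .
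\]
Then $\partial_x\Phi_n=\eta_n^2$ and $\partial_t\Phi_n=-q_n^2+\omega_n$, where $|\omega_n(t,x)|\le\int_{-r}^r|\mu_n^2(t,y)|\dd y$. In particular, $\omega_n\to0$ in $L^1(Q_r)$.

By (i) and (ii), $\Phi_n\to0$ in distributions. The $\Phi_n$ are uniformly Lipschitz in $x$, so averaging over an interval of length $\delta$ gives, for $t<t'$,
\[
|\Phi_n(t',x)-\Phi_n(t,x)|\le C\delta+\frac1\delta\int_t^{t'}\!\!\int_{-r}^r(h_n+|\omega_n|)
\le C\delta+\frac{C(t'-t)+o(1)}{\delta}.
\]
The term $o(1)$ is uniform in $t,t'$, because the monotone functions $t\mapsto\int_0^t\int_{-r}^rh_n$ converge to a linear function. By the Arzel\`a--Ascoli argument, $\Phi_n\to0$ uniformly on $Q_r$. Integrating by parts, we obtain
\[
\iint\varphi\,(\eta_n^1q_n^2-\eta_n^2q_n^1)
=\iint\Phi_n\big(\eta_n^1\partial_t\varphi+q_n^1\partial_x\varphi+\varphi\mu_n^1\big)+\iint\varphi\,\eta_n^1\omega_n\to0 .\qedhere
\]
\end{proof}

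\begin{proof}[Proof of Theorem \ref{main}]
The argument has four steps.

\medskip
1. \emph{Reduction to constant limits.} Along a subsequence, the following limits exist:
\begin{align*}
\rho_n\psi(u_n)&\rightharpoonup f_z(\psi)&&\text{weakly-$*$ in $L^\infty$, for all }\psi\in C([-A,A]),\\
p_nh(u_n,V_n)&\rightharpoonup\pi^h&&\text{as measures, for all }h\in C(\Sigma),\\
|\mu_n^{\xi^j}|&\rightharpoonup\lambda_j&&\text{as measures, for all }j\ge0 .
\end{align*}
Here $f_z$ is a nonnegative measure on $[-A,A]$ of mass $\rho(z)\le1$, and $|\pi^h|\le\|h\|_\infty\pi$ with $\pi:=\pi^1$. It suffices to prove that $f_z=\rho(z)\delta_{u(z)}$ for almost every $z$, with some $u(z)\in[-A,A]$. Indeed, the nonnegative functions $\rho_n|u_n-u|^2$ then tend to zero weakly, hence in $L^1_{loc}$. The last assertion of the theorem is contained in \eqref{small}.

Apply the differentiation theorem for measures to countable dense sets of functions $\psi$ and $h$. Almost every $z_0$ then has three properties:
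\begin{itemize}
\item it is a Lebesgue point of $f_z(\psi)$ for every $\psi$;
\item there is a finite measure $\nu\ge0$ on $\Sigma$ such that $r^{-2}\pi^h(z_0+r\,\cdot)\rightharpoonup\nu(h)\dd z$ as $r\to0$, for every $h$;
\item $\lambda_j(z_0+r\overline Q)=O(r^2)$ for every $j$.
\end{itemize}
Fix such a point and write $f=f_{z_0}$. The functions $(\rho_n,u_n)(z_0+rz)$ solve \eqref{euler} with the same pressure law. Their entropy productions have total variation $r^{-1}|\mu_n^\psi|(z_0+rQ)$ in $Q$. Let $r\to0$, and let $n\to\infty$ sufficiently fast. We obtain a sequence on $Q$, again denoted by $(\rho_n,u_n)$, which satisfies (A.1), (A.2), (H) and
\begin{equation}\label{blowup}
\rho_n\psi(u_n)\rightharpoonup f(\psi),\qquad
p_nh(u_n,V_n)\rightharpoonup\nu(h),\qquad
|\mu_n^\psi|(Q)\to0
\end{equation}
for all polynomials $\psi$ and all $h\in C(\Sigma)$. The limits are now constants. Put $\bar\rho=f(1)$, and suppose for contradiction that $f$ is not a multiple of a Dirac mass.

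\medskip
2. \emph{The commutation identity.} By Lemma \ref{entropies} and \eqref{blowup},
\[
\eta_n^\psi\rightharpoonup f(\psi),\qquad q_n^\psi\rightharpoonup f(\xi\psi)+\nu(b^\psi).
\]
Also, $\eta_n^\psi q_n^\phi-\eta_n^\phi q_n^\psi=\rho_np_n(a_n^\psi b_n^\phi-a_n^\phi b_n^\psi)$, and by \eqref{small} the factor $\rho_n$ can be replaced by $1$ in the limit. Lemma \ref{divcurl}, with $h_n=C(1+p_n)$, yields
\begin{equation}\label{comm}
\nu(a^\psi b^\phi-a^\phi b^\psi)
=f(\psi)\big(f(\xi\phi)+\nu(b^\phi)\big)-f(\phi)\big(f(\xi\psi)+\nu(b^\psi)\big).
\end{equation}
For $\psi=1$ we have $a^\psi=1$ and $b^\psi=0$, so that
\begin{equation}\label{masspair}
(1-\bar\rho)\,\nu(b^\phi)=\bar\rho f(\xi\phi)-f(\xi)f(\phi).
\end{equation}
For $\phi=\xi$ this reads $(1-\bar\rho)\nu(1)=\bar\rho f(\xi^2)-f(\xi)^2$, and the right side is positive by our supposition. Hence $0<\bar\rho<1$ and $\nu\ne0$. Substituting \eqref{masspair} into \eqref{comm}, we obtain
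\begin{equation}\label{comm2}
(1-\bar\rho)\,\nu(a^\psi b^\phi-a^\phi b^\psi)=\iint(\xi'-\xi)\psi(\xi)\phi(\xi')\dd f(\xi)\dd f(\xi').
\end{equation}

\medskip
3. \emph{The pressure is carried by one state.} Write $\alpha=\alpha_\beta$ and $H(\xi,\xi')=\psi(\xi)\phi(\xi')$. By \eqref{kernel},
\[
a^\psi b^\phi-a^\phi b^\psi=\frac{2+\beta}{c}\iint(s'-s)H(u+cs,u+cs')\dd\alpha(s)\dd\alpha(s'),
\]
extended by continuity to $c=0$. Both sides of \eqref{comm2} are linear in $H$, so the identity holds for every polynomial $H$ in two variables. Taking $H=(\xi'-\xi)k(\xi,\xi')$, we find
\begin{multline}\label{measures}
(2+\beta)(1-\bar\rho)\int_\Sigma\iint(s'-s)^2k(u+cs,u+cs')\dd\alpha\dd\alpha\dd\nu\\
=\iint(\xi'-\xi)^2k(\xi,\xi')\dd f\dd f .
\end{multline}
Each side is the integral of $k$ against a finite measure with compact support. These two measures have the same moments, so \eqref{measures} holds for all Borel functions $k\ge0$.

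Taking for $k$ the indicator of the diagonal gives $\nu(\{c=0\})=0$. For $c>0$, let $\alpha_{u,c}$ be the image of $\alpha$ under $s\mapsto u+cs$; it has no atoms. Put $N=(2+\beta)(1-\bar\rho)c^{-2}\nu$. Dividing by $(\xi'-\xi)^2$ off the diagonal turns \eqref{measures} into
\begin{equation}\label{rankone}
\int_\Sigma\alpha_{u,c}\otimes\alpha_{u,c}\dd N=\mathbf 1_{\{\xi\ne\xi'\}}\,f\otimes f .
\end{equation}
The left side vanishes on each line $\{\xi=\xi_0\}$, so $f(\{\xi_0\})f(\R\setminus\{\xi_0\})=0$. Since $f$ is not a multiple of a Dirac mass, it has no atoms, and the indicator in \eqref{rankone} can be dropped. Testing with $1\otimes1$, $\psi\otimes1$ and $\psi\otimes\psi$ gives
\[
N(\Sigma)=\bar\rho^{\,2},\qquad\int a^\psi\dd N=\bar\rho f(\psi),\qquad\int(a^\psi)^2\dd N=f(\psi)^2 .
\]
Therefore $\int(a^\psi-f(\psi)/\bar\rho)^2\dd N=0$. In particular, $a^\xi=u$ and $a^{\xi^2}=u^2+c^2/(2+\beta)$ are constant $N$-almost everywhere. Since $c(V)$ is strictly decreasing and vanishes only at $V=\infty$, we conclude that
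\begin{equation}\label{dirac}
\nu=\pi_0\,\delta_{(u_0,V_0)}\qquad\text{with }\pi_0>0\text{ and }V_0<\infty .
\end{equation}

\medskip
4. \emph{One state cannot carry the pressure.} Since $\bar\rho<1$, Lemma \ref{intermediate} applies. Take $K_0=V_0+1$. We have $p_n\le\Lambda_n$ everywhere, and $p_n\ge\Lambda_n\PP_n(K_1)$ on $\{V_n\le K_1\}$. Hence, for large $n$,
\[
\iint_{Q_{1/4}\cap\{V_n\le K_0\}}p_n\le\frac{50}{\PP_n(K_1)}\iint_{\overline{Q_{1/2}}\cap\{K_0\le V_n\le K_1\}}p_n .
\]
By \eqref{blowup} and \eqref{dirac}, the left side tends to $\pi_0|Q_{1/4}|>0$ and the integral on the right tends to $0$. Since $\PP_n(K_1)\to\PP(K_1)>0$, this is a contradiction.
\end{proof}

We turn to the Cauchy problem. Let $0\le\rho\le1$ be weakly continuous in $t\ge0$, let $u$ be bounded, and let $\pi\ge0$ be a Radon measure on $[0,\infty)\times\R$. We call $(\rho,u,\pi)$ a \emph{weak solution} of \eqref{constrained} with data $(\rho^0,m^0)$ if two conditions hold. First, for all $\varphi\in C_c^\infty([0,\infty)\times\R)$,
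\begin{equation}\label{weak}
\begin{split}
&\iint(\rho\,\partial_t\varphi+\rho u\,\partial_x\varphi)+\int\rho^0\varphi(0,x)\dd x=0,\\
&\iint(\rho u\,\partial_t\varphi+\rho u^2\partial_x\varphi)+\int\partial_x\varphi\dd\pi+\int m^0\varphi(0,x)\dd x=0 .
\end{split}
\end{equation}
Second, for every compact set $D\subset[0,\infty)\times\R$,
\begin{equation}\label{exclusion}
\lim_{\delta\to0}\int_D(1-\rho^\delta)\dd\pi=0,\qquad\text{where }\ 
\rho^\delta(t,x):=\frac1{2\delta}\int_{x-\delta}^{x+\delta}\rho(t,y)\dd y .
\end{equation}
The function $\rho^\delta$ is continuous. So \eqref{exclusion} gives a meaning to $(1-\rho)\pi=0$ for the singular part of $\pi$ as well.

For the Cauchy problem, the pressure bound and (A.3) need not be assumed. They follow from Lemma \ref{gap} and the following form of the entropy condition.

\medskip
(E). For each polynomial $\psi$ there is $C_\psi>0$, independent of $n$, such that $C_\psi\,\mu_n^{\xi^2/2}\pm\mu_n^\psi\le0$ in $(0,\infty)\times\R$.

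\begin{proposition}[Convergence for the Cauchy problem]\label{cauchy}
Let $(\rho_n,u_n)$ be weak solutions of \eqref{euler} on $[0,\infty)\times\R$ satisfying {\rm(A.1)}, {\rm(E)} and {\rm(H)}. Suppose that their initial data $(\rho_n^0,m_n^0)$ converge weakly-$*$ in $L^\infty(\R)$ to $(\rho^0,m^0)$, and that
\begin{equation}\label{room}
\int_\R(1-\rho^0)\dd x=\infty .
\end{equation}
Then there is a weak solution $(\rho,u,\pi)$ of \eqref{constrained} with data $(\rho^0,m^0)$ such that, along a subsequence,
\begin{equation}\label{convergence}
\begin{aligned}
&\rho_n(t,\cdot)\rightharpoonup\rho(t,\cdot)&&\text{weakly-$*$ in $L^\infty(\R)$ for every }t\ge0,\\
&\rho_n|u_n-u|^2\to0&&\text{in }L^1_{loc}([0,\infty)\times\R),\\
&p_n\rightharpoonup\pi&&\text{as measures on }[0,\infty)\times\R .
\end{aligned}
\end{equation}
Moreover, there is a Borel function $w$ with $|w|\le A$ such that
\begin{equation}\label{energy}
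\partial_t\big(\tfrac12\rho u^2\big)+\partial_x\big(\tfrac12\rho u^3+w\pi\big)\le0\qquad\text{in }(0,\infty)\times\R .
\end{equation}
\end{proposition}

\begin{proof}
1. Define $G_n$ by \eqref{G} and $G_n(0,0)=0$, so that $\partial_xG_n(0,\cdot)=\rho_n^*-\rho_n^0$. Along a subsequence, $G_n\to G$ locally uniformly. This gives the first line of \eqref{convergence}, with $\rho=1-\partial_xG$.

Given $T>0$, every sufficiently large interval $I=[-L,L]$ satisfies $\int_I(1-\rho^0)>3MT$, by \eqref{room}. Lemma \ref{gap} then gives
\[
\int_0^T\!\!\int_Ip_n\dd x\dd t\le12A|I|^2\qquad\text{for large }n .
\]
So (A.2) holds, up to $t=0$, and each pair $(\eta_n^\psi,q_n^\psi)$ is bounded in $L^1_{loc}$. The distributions $\mu_n^{\xi^2/2}$ are nonpositive, and testing with a cutoff shows that they are locally bounded measures. Now (E) implies (A.3).

2. Apply Theorem \ref{main} in $(0,\infty)\times\R$. The functions $\rho_n|u_n-u|^2$ and $g_np_n$ are uniformly bounded, so they tend to zero in $L^1_{loc}$ up to $t=0$. After a further extraction, \eqref{convergence} holds and $u_np_n\rightharpoonup w\pi$ with $|w|\le A$. Passing to the limit in the equations and in the energy inequality, with the help of \eqref{small}, gives \eqref{weak} and \eqref{energy}.

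3. It remains to prove \eqref{exclusion}. Put $m=\rho u$ and fix $0\le\varphi\in C_c^\infty([0,\infty)\times\R)$. For a continuous function $\Gamma$, set
\[
L(\Gamma)=\iint\Gamma\,(m\,\partial_t\varphi+\rho u^2\partial_x\varphi)+\int\Gamma\,\partial_x\varphi\dd\pi+\int m^0\,(\Gamma\varphi)(0,x)\dd x .
\]
Test the $n$-th momentum equation with $G_n\varphi$. The derivatives of $G_n$ produce the term $\iint\varphi(\rho_n^*\rho_nu_n^2+g_np_n)$. In the limit we get
\begin{equation}\label{virial}
L(G)+\iint\varphi\,\rho u^2=0 .
\end{equation}
Next test the same equation with $G^\delta\varphi$, where $G^\delta$ is the spatial average as in \eqref{exclusion}. This function is Lipschitz and its $x$-derivative is continuous, so we may let $n\to\infty$:
\[
L(G^\delta)+\iint\varphi\big(mm^\delta+(1-\rho^\delta)\rho u^2\big)+\int\varphi\,(1-\rho^\delta)\dd\pi=0 .
\]
As $\delta\to0$, $G^\delta\to G$ uniformly, and the bracket tends to $\rho u^2$ boundedly almost everywhere. By \eqref{virial}, the last integral tends to zero.
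\end{proof}

\section{The Limit $\gamma\to\infty$ for Polytropic Gases}

Let $p=\kappa\rho^\gamma$ with $\kappa>0$ and $\gamma>1$, and put $\theta=(\gamma-1)/2$. The Riemann invariants are $u\pm c$, where $c=\sqrt{\kappa\gamma}\,\rho^\theta/\theta$. The weak entropy pairs are
\begin{equation}\label{LPTpairs}
\eta^\psi=\rho\int\psi(u+cs)\dd\alpha_{1/\theta}(s),\qquad
q^\psi=\rho\int(u+\theta cs)\,\psi(u+cs)\dd\alpha_{1/\theta}(s).
\end{equation}
Fix $A_0>0$, and consider initial data in the region
\begin{equation}\label{region}
\rho\ge0,\qquad|u|+c\le A_0 .
\end{equation}

\medskip
\noindent\textbf{Problem 1}$(\kappa,\gamma)$. \emph{Find a weak solution of \eqref{euler} on $[0,\infty)\times\R$ with the given data, which takes values in \eqref{region} and satisfies $\partial_t\eta^\psi+\partial_xq^\psi\le0$ in $(0,\infty)\times\R$ for every convex $\psi\in C^2(\R)$.}

\medskip
The following existence theorem is due to Lions--Perthame--Tadmor \cite{LPT} and Lions--Perthame--Souganidis \cite{LPS}, following DiPerna \cite{Di}.

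\begin{theorem}\label{existence}
For all $\kappa>0$, $\gamma>1$ and all measurable data satisfying \eqref{region}, Problem $1(\kappa,\gamma)$ has a solution.
\end{theorem}

We now take $\kappa=1$. Any fixed data with $0\le\rho^0\le1$ and $u^0\in L^\infty(\R)$ satisfy \eqref{region} for all $\gamma\ge3$, with $A_0=\|u^0\|_\infty+2$. Condition \eqref{region} also allows ill-prepared data, whose pressure is of order $\gamma$.

\begin{theorem}[Stiff limit of polytropic gases]\label{polylimit}
Let $\gamma_n\to\infty$, and let $(\rho_n,u_n)$ be any solutions of Problem $1(1,\gamma_n)$ with the same $A_0$. Suppose that their initial densities and momenta converge weakly-$*$ to $(\rho^0,m^0)$, and that \eqref{room} holds. Then a subsequence converges in the sense of \eqref{convergence} to a global weak solution of \eqref{constrained} with data $(\rho^0,m^0)$, which satisfies \eqref{energy}.
\end{theorem}

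\begin{proof}
We check the hypotheses of Proposition \ref{cauchy} with $A=\max\{1,A_0^2\}$.

1. The internal energy is $\rho^{\gamma_n-1}/(\gamma_n-1)\le c^2/4$. So \eqref{region} implies (A.1).

2. We have $\rho_n^*=((\gamma_n-1)A)^{1/(\gamma_n-1)}\to1$ and $\Lambda_n=(\gamma_n-1)A\rho_n^*\to\infty$. Moreover,
\[
\PP_n(V)=\Big(1+\frac{V}{(\gamma_n-1)A}\Big)^{-\gamma_n}\to e^{-V/A}.
\]
So (H) holds with $\bar\gamma=\infty$.

3. Each $\PP_n$ is itself of the form in (H). The computation in Lemma \ref{entropies} therefore shows that the pairs \eqref{pairs} and \eqref{LPTpairs}, generated by the same polynomial, coincide. In the region \eqref{region}, they depend only on the restriction of $\psi$ to $[-A_0,A_0]$. On that interval $C_\psi\xi^2/2\pm\psi$ is convex as soon as $C_\psi\ge\max_{[-A_0,A_0]}|\psi''|$, and it extends to a convex $C^2$ function on $\R$. This gives (E).
\end{proof}

In the sticky block dynamics of \cite{BBCR,Be}, collisions are perfectly inelastic. The limit $\gamma\to\infty$ need not select this collision law, even if the initial pressure and internal energy tend to zero uniformly.

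\begin{proposition}[An elastic rebound]\label{rebound}
For $\gamma\ge3$ and $A_0=2$, consider the data $\rho^0_\gamma=\frac12(1-x^2)_+^{1/(\gamma-1)}$ and $u^0=-x\mathbf 1_{\{|x|<1\}}$. Problem $1(1,\gamma)$ has solutions with these data that converge, as $\gamma\to\infty$, to
\[
\rho=\frac{\mathbf 1_{\{|x|<R(t)\}}}{2R(t)},\qquad
u=\frac{R'(t)}{R(t)}\,x\,\mathbf 1_{\{|x|<R(t)\}},\qquad
\pi=\big(\tfrac12-2x^2\big)_+\,\delta_{\{t=1/2\}},
\]
where $R(t)=\frac12+|t-\frac12|$.
\end{proposition}

\begin{proof}
We use the classical affine solutions (\emph{cf.} \cite{Si}). Let $R=R_\gamma(t)$ solve
\[
R''=\frac{(\gamma-1)y}{2R},\qquad y:=\frac{4\gamma}{(\gamma-1)^2}(2R)^{1-\gamma},\qquad R(0)=1,\quad R'(0)=-1 .
\]
On $\{|x|<R\}$ set $\rho=(2R)^{-1}(1-x^2/R^2)^{1/(\gamma-1)}$ and $u=xR'/R$, and take vacuum elsewhere. This is a smooth solution in $\{|x|<R\}$. All the pairs \eqref{LPTpairs} vanish continuously at $|x|=R$, so every entropy is conserved. The quantity $(R')^2+y$ is a constant $y_*\le2$, and $y_*\to1$ as $\gamma\to\infty$. Since $c^2=y(1-x^2/R^2)$, we have $|u|+c\le\sqrt{y_*}$.

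The convex function $R_\gamma$ decreases until $y=y_*$ and then increases, and its minimum tends to $\frac12$. Fix $\delta\in(0,1)$. Since $|y'|=(\gamma-1)y\sqrt{y_*-y}/R$, the time spent in $\{y\ge\delta\}$ is $O(1/\gamma)$. At all other times $|R'|\ge\sqrt{1-\delta}$. Hence $|R_\gamma'|\to1$ in measure and $R_\gamma\to\frac12+|t-\frac12|$. The formula for $\pi$ follows from the momentum equation.
\end{proof}

\begin{remark}
Passing to a subsequence in Theorem \ref{polylimit} is necessary. Started at their turning times, the solutions above have data tending to $(\mathbf 1_{[-1/2,1/2]},0)$, and their limit expands. The solutions with exactly these data stay at rest in the limit, since Theorem \ref{existence} applies to them with $A_0=\sqrt\gamma/\theta\to0$. Alternating between the two families gives a sequence that does not converge.
\end{remark}

\section{The Limit $\varepsilon\to0$ for Singular Pressure Laws}

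Let $p_\varepsilon=\varepsilon P$, where $P\in C([0,1))\cap C^2((0,1))$ satisfies $P(0)=0$ and
\begin{equation}\label{Pcond}
\begin{gathered}
P'>0,\qquad2P'+\rho P''\ge0,\qquad\int_0^{1/2}\frac{P(s)}{s^2}\dd s<\infty,\\
\lim_{\rho\to1}(1-\rho)^\gamma P(\rho)=P_*\in(0,\infty)\quad\text{for some }\gamma>1 .
\end{gathered}
\end{equation}
The second condition says that the pressure is convex in the specific volume. Fix $A\ge1$, let $\rho_\varepsilon^*<1$ be the density with internal energy $A$, and put
\[
\mathcal K_\varepsilon=\{(\rho,m):\ 0\le\rho\le\rho_\varepsilon^*,\ |m|\le A\rho\}.
\]
We shall see that $1-\rho_\varepsilon^*$ is of order $\varepsilon^{1/(\gamma-1)}$, so this is the density bound used in \cite{BP}.

\medskip
\noindent\textbf{Problem 2}$(\varepsilon)$. \emph{Find a weak solution of \eqref{euler} on $[0,\infty)\times\R$ with pressure $p_\varepsilon$ and given data, which takes values in $\mathcal K_\varepsilon$ and satisfies the entropy inequality in $(0,\infty)\times\R$ for every pair \eqref{pairs} whose entropy is convex on $\mathcal K_\varepsilon$.}

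\medskip
For the model law with $1<\gamma\le3$, entropy solutions were constructed in \cite{BP}. For every $\gamma>1$, they follow from Theorem \ref{existence} by a change of variables of the type studied by Wagner \cite{Wa}.

\begin{proposition}\label{model}
Let $P(\rho)=(\rho/(1-\rho))^\gamma$ with $\gamma>1$, and let $\theta=(\gamma-1)/2$. If $0\le\rho^0<1$ and
\[
|u^0|+\frac{\sqrt{\varepsilon\gamma}}{\theta}\Big(\frac{\rho^0}{1-\rho^0}\Big)^\theta\le A_0,
\]
then Problem $2(\varepsilon)$ has a solution, with $A=\max\{1,A_0^2\}$.
\end{proposition}

\begin{proof}
In the variable $y=\int_0^x(1-\rho^0)$, let $(r,u)(t,y)$ solve Problem $1(\varepsilon,\gamma)$ with initial density $\rho^0/(1-\rho^0)$ and initial velocity $u^0$. Define $X$ by
\[
\partial_yX=1+r,\qquad\partial_tX=-ru,\qquad X(0,0)=0 .
\]
The map $(t,y)\mapsto(t,x)=(t,X)$ is bi-Lipschitz. Regard $\rho=r/(1+r)$ and $u$ as functions of $(t,x)$.

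Since $1/r=1/\rho-1$, the two flows have the same pressure, the same internal energy, and the same functions $a^\psi$ and $b^\psi$. For $\tilde\varphi(t,y)=\varphi(t,X(t,y))$, the chain rule gives
\[
ra^\psi\partial_t\tilde\varphi+(rua^\psi+pb^\psi)\partial_y\tilde\varphi
=(1+r)\big(\rho a^\psi\partial_t\varphi+(\rho ua^\psi+pb^\psi)\partial_x\varphi\big).
\]
The factor $1+r$ is the Jacobian. So the equations and the initial data carry over to $(\rho,u)$, and so do the entropy inequalities for all polynomials $\psi$ that are convex on $[-A_0,A_0]$. Finally, if $\eta^\psi$ is convex on $\mathcal K_\varepsilon$, then $\partial_u^2a^\psi\ge0$ there. Letting $\rho\to0$ shows that $\psi$ is convex on $[-A,A]\supset[-A_0,A_0]$.
\end{proof}

The limit theorem holds for every law satisfying \eqref{Pcond}, although the entropies of such a law are not explicit in general.

\begin{theorem}[Hard congestion limit]\label{singlimit}
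Let $P$ satisfy \eqref{Pcond}, let $\varepsilon_n\to0$, and let $(\rho_n,u_n)$ be any solutions of Problem $2(\varepsilon_n)$ with the same $A$. Suppose that their initial densities and momenta converge weakly-$*$ to $(\rho^0,m^0)$, and that \eqref{room} holds. Then a subsequence converges in the sense of \eqref{convergence} to a global weak solution of \eqref{constrained} with data $(\rho^0,m^0)$, which satisfies \eqref{energy}.
\end{theorem}

\begin{proof}
Condition (A.1) holds by definition. By Proposition \ref{cauchy}, it remains to check (H) and (E).

1. Clearly $\rho_n^*\to1$. Put $d_n=1/\rho_n^*-1$. By \eqref{internal} and \eqref{Pcond},
\[
A\sim\frac{\varepsilon_nP_*d_n^{1-\gamma}}{\gamma-1},\qquad
\Lambda_n\sim\varepsilon_nP_*d_n^{-\gamma}\sim\frac{(\gamma-1)A}{d_n}\to\infty .
\]
The density that corresponds to $V$ satisfies $1/\rho-1=d_n+V/\Lambda_n$. Hence
\[
\PP_n(V)\sim\Big(1+\frac{V}{\Lambda_nd_n}\Big)^{-\gamma}\to\Big(1+\frac{V}{(\gamma-1)A}\Big)^{-\gamma},
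\]
and (H) holds with $\bar\gamma=\gamma$.

2. The entropy $\rho a_n^\psi$ is convex in $(\rho,m)$ if and only if $a_n^\psi$ is convex in $(1/\rho,u)$, or equivalently in $(V,u)$. By \eqref{recursion} and \eqref{EF}, for $|u|\le A$,
\[
|\partial_u^2a_n^\psi|\le C,\qquad
\partial_V^2a_n^\psi=|\PP_n'|\,\partial_u^2a_n^\psi,\qquad
|\partial_u\partial_Va_n^\psi|\le C\PP_n,
\]
where $C$ depends only on $\psi$ and $A$. Since $\PP_n$ is convex, its graph lies above its tangent lines, and so
\[
\frac{\PP_n(V)^2}{2|\PP_n'(V)|}\le\int_V^\infty\PP_n\le A .
\]
The Hessian of the energy $a_n^{\xi^2/2}$ in $(V,u)$ is ${\rm diag}(|\PP_n'|,1)$. By the last two displays, a multiple $C_\psi$ of this matrix, independent of $n$, dominates both the Hessian of $a_n^\psi$ and its negative. Thus the entropies generated by $C_\psi\xi^2/2\pm\psi$ are convex on $\mathcal K_{\varepsilon_n}$, and (E) follows.
\end{proof}

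\end{document}
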